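\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{algorithm,algpseudocode}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Od}{\mathrm{O}(d)}
\newcommand{\hG}{\widehat{G}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf A Short Proof of the Block-wise Bounds for Orthogonal and Permutation Group Synchronization\\ via Spectral Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral method estimates $n$ orthogonal or permutation matrices by rounding the blocks of the top eigenvectors of a matrix of noisy pairwise products. Ling proved that every block is accurate up to a near-optimal noise level, by comparing these eigenvectors with those of $n$ leave-one-out matrices. We give one short proof for both of his models. The eigenvector equation reduces the problem to the powers of the noise matrix, and these are controlled by the scalar recursion $a_{k+1}\le 3\eta a_k$. The proof needs no auxiliary eigenvectors, no Davis--Kahan theorem, no aligning rotations and no perturbation bound for the polar factor. It quotes only Weyl's inequality and standard tail bounds for matrix norms. We also show that a $\sqrt{\log n}$ term, which is present in Ling's proof of the Gaussian bound but missing from its statement, is necessary.
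\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_n$ be unknown elements of a group of $d\times d$ orthogonal matrices. In group synchronization one observes
\[
G_{ij}=G_iG_j^\top+\text{noise},\qquad 1\le i,j\le n,
\]
and wants to estimate the $G_i$ up to a common right factor. We consider two groups.

\paragraph{Orthogonal group synchronization:} The group is $\Od=\{R\in\RR^{d\times d}:R^\top R=I_d\}$ and the noise is additive and Gaussian. This is a basic model for estimating rotations.

\paragraph{Permutation group synchronization:} The group is the set $\Pi_d$ of permutation matrices, and a random subset of the measurements is replaced by random permutations. This models the matching of features across many images~\cite{PKS13}.

\medskip

The spectral method~\cite{S11,PKS13} computes the top $d$ eigenvectors of $A_G=[G_{ij}]$ and rounds their $d\times d$ blocks. A bound on the norm of the noise controls the average error of the blocks. The worst block is harder, because the eigenvectors depend on the noise in every row. Ling~\cite{L22} bounded the worst block in both models, and our purpose is to prove his results more simply.

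\subsection{Related works and our contribution}

The proof in~\cite{L22} extends the leave-one-out analysis of Abbe, Fan, Wang and Zhong~\cite{AFWZ20} and of Zhong and Boumal~\cite{ZB18}. It solves a new eigenvalue problem for each deleted block row, compares three eigenspaces pairwise by the Davis--Kahan theorem, and reconciles the three aligning rotations by a perturbation bound for the polar factor. This is done once for each model. Later work on spectral synchronization treats joint community detection~\cite{FKZ22}, minimax risk~\cite{Z22,NZ23} and the initialization of projected power iterations~\cite{HL26}. The leave-one-out argument remains the route to block-wise bounds in the recent preprint~\cite[Appendix~C.2]{HO26}. For matrices with scalar entries it also has iterated~\cite{BV23} and resolvent~\cite{LWW26} versions.

A second approach expands the eigenvectors in powers of the noise matrix. The series we use is that of Eldridge, Belkin and Wang~\cite{EBW18} and Cape, Tang and Priebe~\cite{CTP19}. The difficulty is then to bound the rows of the powers, which is usually done by counting walks in a high moment~\cite{EKYY13,EBW18,YL25}. Agterberg, Lubberts and Priebe~\cite{ALP22} and Zhou and Chen~\cite{ZC23} instead combine a series with leave-one-out arguments, in heteroskedastic PCA. The closest precedent for our Lemma~\ref{lem:power} is~\cite[Lemma~2]{ZC23}, which treats powers of the off-diagonal part of a Gram matrix by induction. That induction carries two families of row bounds, and its failure probability grows by a factor $(n+3)^2$ at each step. The idea of following an iteration alongside its leave-one-out copies comes from~\cite{ZB18,MWCC20}.

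Thus neither the series nor the deletion of a row is new. Our contribution is a combination in which almost nothing remains to be estimated.
\begin{itemize}
\item One number, the largest distance between a linear iterate and its leave-one-out copies, also bounds all the blocks of both. The induction therefore closes in a single inequality.
\item The blocks of the eigenvectors are compared with a matrix read off from the eigenvector equation. This removes the alignments, the Davis--Kahan theorem and the polar factor bound.
\item Only a lower bound on the signal is used. The nonzero mean of a random permutation then needs no separate treatment, and one theorem covers both models.
\end{itemize}

\subsection{Organization}
Section~\ref{s:prelim} describes the models and the algorithms, and Section~\ref{s:main} states the results. Section~\ref{s:proof} contains the proofs, whose core is Section~\ref{ss:key}. The appendix states the three standard facts that we quote. For numerical experiments we refer to~\cite[Section~4]{L22}.

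\subsection{Notation}
Throughout, $n\ge2$. We write $\|X\|$ for the operator norm, $s_\ell(X)$ for the $\ell$th largest singular value, and $J_d$ for the $d\times d$ all-ones matrix. The $d\times d$ blocks of $M\in\RR^{nd\times d}$ are $M_i$ or $[M]_i$, and
\[
\|M\|_\infty:=\max_i\|M_i\|,\qquad\text{so that}\qquad \|M\|_\infty\le\|M\|\le\sqrt n\,\|M\|_\infty .
\]
The matrix $Z\in\RR^{nd\times d}$ has all its blocks equal to $I_d$. If $X=U\Sigma V^\top$ is an SVD of a square matrix, we set $\PP(X)=UV^\top$. This does not depend on the SVD when $X$ is invertible, and
\begin{equation}\label{eq:polar}
\|\PP(X)-X\|=\max_\ell|s_\ell(X)-1| .
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ are absolute. For matrices, $O(\cdot)$ refers to the operator norm.

\section{Preliminaries}\label{s:prelim}

In both models the matrix $A_G=[G_{ij}]\in\RR^{nd\times nd}$ is symmetric.
\begin{itemize}
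\item Additive Gaussian noise. Here $G_i\in\Od$ and
\begin{equation}\label{model:od}\tag{OD}
G_{ij}=G_iG_j^\top+\sigma W_{ij}.
\end{equation}
The symmetric matrix $W$ has independent centered Gaussian entries on and above the diagonal. Their variance is $1$ outside the diagonal blocks and at most $2$ inside them, which covers the usual conventions.
\item Uniform random corruption. Here $G_i\in\Pi_d$, $G_{ii}=I_d$ and, independently for $i<j$,
\begin{equation}\label{model:pm}\tag{PM}
G_{ij}=\begin{cases}G_iG_j^\top&\text{with probability }p,\\ \text{a uniformly random element of }\Pi_d&\text{with probability }1-p.\end{cases}
\end{equation}
\end{itemize}

\begin{algorithm}[h!]
\caption{The spectral method}\label{algo}
\begin{algorithmic}[1]
\State Let the columns of $\Phi\in\RR^{nd\times d}$ be top $d$ eigenvectors of $A_G$, with $\Phi^\top\Phi=nI_d$.
\State Set $\hG_i=\PP(\Phi_i)$ for $1\le i\le n$.
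\State In the model~\eqref{model:pm}, round once more: $\widetilde G_i=\argmin_{R\in\Pi_d}\|R-\hG_i\hG_1^\top\|_F$.
\end{algorithmic}
\end{algorithm}

These are Algorithms~1 and~2 of~\cite{L22}. The last step is written there with $\hG_1\hG_i^\top$, which only transposes the output.

\section{Main theorem}\label{s:main}

\subsection{Main results}

Theorems~\ref{thm:od} and~\ref{thm:pm} below correspond to Theorems~3.1 and~3.3 of~\cite{L22}. They have the same hypotheses and allow every $d\ge1$.

\begin{theorem}[Orthogonal group]\label{thm:od}
There is an absolute constant $c_0>0$ such that the following holds in the model~\eqref{model:od}. If
\[
\sigma<\frac{c_0\sqrt n}{\sqrt d+\sqrt{\log n}},
\]
then with probability at least $1-(nd)^{-2}$, for all $i,j$ and with $Q_j=G_j^\top\hG_j$,
\begin{equation}\label{eq:od}
\|\hG_i\hG_j^\top-G_iG_j^\top\|=\|\hG_i-G_iQ_j\|\lesssim\frac{\sigma(\sqrt d+\sqrt{\log n})}{\sqrt n}.
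\end{equation}
If $d=1$, the left side is zero on this event.
\end{theorem}

The rate~\eqref{eq:od} is the one proved in~\cite[Section~5.1]{L22}. The statement of~\cite[Theorem~3.1]{L22} displays $\sigma\sqrt{d/n}$ instead. Theorem~\ref{thm:od} gives that rate when $d=1$ or $d\gtrsim\log n$. In the remaining regime $2\le d=o(\log n)$ the displayed rate is false, as the next proposition shows. The proposition is not used in the proofs of the theorems.

\begin{proposition}\label{prop:lower}
Let $n\to\infty$ with $2\le d\le\log n$, and let $\sigma>0$ satisfy the hypothesis of Theorem~\ref{thm:od} with a small enough absolute constant $c_0$. With probability tending to one,
\[
\max_{i,j}\|\hG_i\hG_j^\top-G_iG_j^\top\|\ge\sigma\sqrt{\frac{\log n}{n}}.
\]
\end{proposition}

\begin{theorem}[Permutation group]\label{thm:pm}
There is an absolute constant $C_0$ such that the following holds in the model~\eqref{model:pm}. If
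\[
p>C_0\sqrt{\frac{\log(nd)}{n}},
\]
then with probability at least $1-(nd)^{-2}$, for all $i,j$,
\begin{equation}\label{eq:pm}
\|\hG_i\hG_j^\top-G_iG_j^\top\|\lesssim\frac1p\sqrt{\frac{\log(nd)}{n}},
\end{equation}
and the recovery is exact: $\widetilde G_i=G_iG_1^\top$ for all $i$.
\end{theorem}

\subsection{The sketch of proof: powers of the noise}\label{ss:sketch}

We may assume that every $G_i$ equals $I_d$. Indeed, conjugating $A_G$ by $\diag(G_1,\dots,G_n)$ replaces $G_{ij}$ by $G_i^\top G_{ij}G_j$ and $\hG_i$ by $G_i^\top\hG_i$, so the errors in~\eqref{eq:od} and~\eqref{eq:pm} do not change. The conjugation preserves the independence of the blocks, the law of the noise off the block diagonal, and $\|W\|$, which is all that we use.

After rescaling, both data matrices have the form
\begin{equation}\label{eq:model}
A=n^{-1}ZSZ^\top+E,\qquad S\succeq I_d,
\end{equation}
where $E$ is symmetric and its blocks $E_{ij}$, $i\le j$, are independent:
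\begin{itemize}
\item For~\eqref{model:od}, take $A=A_G/n$, $S=I_d$ and $E=\sigma W/n$.
\item For~\eqref{model:pm}, let $K=pI_d+(1-p)J_d/d$, which is the mean of $G_{ij}$ for $i\ne j$. Take $A=A_G/(np)$, $S=K/p$ and $E_{ij}=(G_{ij}-K)/(np)$.
\end{itemize}

The equation $A\Phi=\Phi\Lambda$ gives $\Phi=\sum_{k\ge0}E^kZT\Lambda^{-k}$ for a $d\times d$ matrix $T$. The term $k=0$ is the same in every block. The matrices $T$ and $\Lambda$ depend on the noise in a complicated way, but they act on the right, so only their norms matter. It is therefore enough to show that the blocks of $E^kZ$ decay geometrically. We do this by repeating the multiplication by $E$ with the $i$th block held at zero. The resulting sequence is independent of the $i$th block row of $E$.

\section{Proofs}\label{s:proof}

\subsection{Proof of Theorems~\ref{thm:od} and~\ref{thm:pm}}

We use two properties of the noise, with parameters $\eta,\delta\ge0$:
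\begin{align}
&\Pr\big(\|E\|>\eta\big)\le\delta, \label{A1}\tag{A1}\\
&\Pr\Big(\Big\|\sum_{j\ne i}E_{ij}M_j\Big\|>\eta\|M\|_\infty\Big)\le\delta\quad\text{for each $i$ and each deterministic }M\in\RR^{nd\times d}. \label{A2}\tag{A2}
\end{align}
The second is a simple block form of the row concentration assumption of~\cite{AFWZ20}.

\begin{theorem}[Key theorem]\label{thm:key}
Let $A$ be as in~\eqref{eq:model}, and let $\Phi$ consist of top $d$ eigenvectors of $A$, with $\Phi^\top\Phi=nI_d$. Assume~\eqref{A1} and~\eqref{A2} with $\eta\le1/10$. With probability at least $1-n^2\delta$, for all $i,j,\ell$,
\[
|s_\ell(\Phi_i)-1|\le8\eta\qquad\text{and}\qquad\|\PP(\Phi_i)-\PP(\Phi_j)\|\le28\eta .
\]
\end{theorem}

\begin{claim}\label{claim}
Properties~\eqref{A1} and~\eqref{A2} hold with $\delta=(nd)^{-4}$ and
\[
\eta=\frac{C_1\sigma(\sqrt d+\sqrt{\log n})}{\sqrt n}\ \text{ for~\eqref{model:od}},\qquad
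\eta=\frac{32}{p}\sqrt{\frac{\log(nd)}{n}}\ \text{ for~\eqref{model:pm}},
\]
where $C_1$ is an absolute constant.
\end{claim}

We prove the key theorem in Section~\ref{ss:key} and the claim in Sections~\ref{ss:od} and~\ref{ss:pm}.

\begin{proof}[\bf Proof of Theorems~\ref{thm:od} and~\ref{thm:pm}]
Take $\eta$ and $\delta$ from Claim~\ref{claim}, and choose $c_0$ and $C_0$ so that $28\eta<1/2$. By Theorem~\ref{thm:key}, with probability at least $1-(nd)^{-2}$,
\[
\|\hG_i\hG_j^\top-I_d\|=\|\hG_i-\hG_j\|\le28\eta<\tfrac12\qquad\text{for all }i,j.
\]
This proves~\eqref{eq:od} and~\eqref{eq:pm}. For $d=1$ the left side is $0$ or $2$, so it is $0$. Finally, the diagonal entries of $\hG_i\hG_1^\top$ exceed $1/2$ and the others are below $1/2$. Hence $I_d$ is the unique maximizer of $\langle R,\hG_i\hG_1^\top\rangle$ over $R\in\Pi_d$, that is, $\widetilde G_i=I_d$.
\end{proof}

\subsection{Proof of the key theorem}\label{ss:key}

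\begin{lemma}\label{lem:power}
Assume~\eqref{A1} and~\eqref{A2}. With probability at least $1-n^2\delta$,
\[
\|E\|\le\eta\qquad\text{and}\qquad\|E^kZ\|_\infty\le(3\eta)^k\quad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
Let $D_i$ be the orthogonal projection that sets the $i$th block to zero, and put
\[
Y^{i,k}=(D_iED_i)^kD_iZ,\qquad a_k=\max_i\|E^kZ-Y^{i,k}\| .
\]
The matrix $Y^{i,k}$ has zero $i$th block and is independent of the $i$th block row of $E$. So we may condition on it and apply~\eqref{A2}. A union bound over $1+n\lceil\log n\rceil\le n^2$ events shows that, with probability at least $1-n^2\delta$,
\begin{equation}\label{eq:event}
\|E\|\le\eta,\qquad\|[EY^{i,k}]_i\|\le\eta\|Y^{i,k}\|_\infty\quad\text{for all $i$ and }0\le k<\log n .
\end{equation}
We work on this event. The $i$th block of $E^kZ$ is also the $i$th block of $E^kZ-Y^{i,k}$. Therefore
\begin{equation}\label{eq:blocks}
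\|E^kZ\|_\infty\le a_k,\qquad\|Y^{i,k}\|_\infty\le\|E^kZ\|_\infty+a_k\le2a_k .
\end{equation}
Since $Y^{i,k+1}=D_iEY^{i,k}$, we have
\[
E^{k+1}Z-Y^{i,k+1}=E\,(E^kZ-Y^{i,k})+(I-D_i)EY^{i,k}.
\]
The last term has norm $\|[EY^{i,k}]_i\|$. For $k<\log n$, \eqref{eq:event} and~\eqref{eq:blocks} thus give
\[
a_{k+1}\le\eta a_k+2\eta a_k=3\eta a_k .
\]
As $a_0=1$, the lemma follows for $k\le\lceil\log n\rceil$. For larger $k$ we have $\|E^kZ\|\le\sqrt n\,\eta^k\le(3\eta)^k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:key}]
We work on the event of Lemma~\ref{lem:power}. Write $A\Phi=\Phi\Lambda$ with $\Lambda$ diagonal. The top $d$ eigenvalues of $n^{-1}ZSZ^\top$ are those of $S$, so Weyl's inequality gives $\Lambda\succeq(1-\eta)I_d$ and $\|\Lambda^{-1}\|\le10/9$. With $T=n^{-1}SZ^\top\Phi\Lambda^{-1}$, the eigenvector equation reads
\begin{equation}\label{eq:fix}
\Phi=ZT+E\Phi\Lambda^{-1}.
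\end{equation}
The singular values of $\Phi$ equal $\sqrt n$, those of $ZT$ are $\sqrt n\,s_\ell(T)$, and the last term has norm at most $\frac{10}{9}\eta\sqrt n$. By Weyl's inequality,
\begin{equation}\label{eq:T}
|s_\ell(T)-1|\le\tfrac{10}{9}\eta\quad\text{for all }\ell,\qquad\text{and so}\qquad\|T\|\le\tfrac{10}{9}.
\end{equation}
Since $\|E\|\|\Lambda^{-1}\|<1$, we may iterate~\eqref{eq:fix}. Taking the $i$th block, we obtain
\begin{equation}\label{eq:series}
\Phi_i=T+\sum_{k\ge1}[E^kZ]_i\,T\Lambda^{-k},\qquad
\|\Phi_i-T\|\le\frac{10}{9}\sum_{k\ge1}\Big(\frac{10\eta}{3}\Big)^k\le6\eta .
\end{equation}
Together with~\eqref{eq:T}, this gives $|s_\ell(\Phi_i)-1|\le8\eta$. By~\eqref{eq:polar}, $\|\PP(\Phi_i)-\Phi_i\|\le8\eta$. Hence every $\PP(\Phi_i)$ lies within $14\eta$ of the same matrix $T$.
\end{proof}

\subsection{$\Od$ synchronization under Gaussian noise}\label{ss:od}

\begin{proof}[\bf Proof of Claim~\ref{claim} for~\eqref{model:od}]
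We apply Theorem~\ref{thm:gauss} with $t=2(\sqrt d+\sqrt{\log n})$, for which $4e^{-t^2}\le4e^{-4d}n^{-4}\le\delta$. With probability at least $1-\delta$ we have $\|W\|\lesssim\sqrt{nd}+t\lesssim\sqrt n\,t$, so $\|E\|\lesssim\sigma t/\sqrt n$. This is~\eqref{A1}.

For~\eqref{A2}, stack the blocks $M_j$, $j\ne i$, and factor the result as $UB$, where $U^\top U=I_d$ and $\|B\|\le\sqrt n\|M\|_\infty$. Then
\[
\sum_{j\ne i}E_{ij}M_j=\frac\sigma n\,\Gamma B,\qquad\Gamma=[W_{ij}]_{j\ne i}\,U .
\]
The $d\times d$ matrix $\Gamma$ has independent standard Gaussian entries, so $\|\Gamma\|\lesssim t$ with probability at least $1-\delta$. The sum then has norm $\lesssim(\sigma t/\sqrt n)\|M\|_\infty$.
\end{proof}

\subsection{Permutation synchronization under uniform random corruption}\label{ss:pm}

\begin{proof}[\bf Proof of Claim~\ref{claim} for~\eqref{model:pm}]
Put $b=2/(np)$, so that $\eta=16b\sqrt{n\log(nd)}$. Every block of $E$ has norm at most $b$, and the off-diagonal blocks have mean zero.

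The block diagonal part of $E$ has norm at most $b\le\eta/2$. The rest is $\sum_{i<j}F_{ij}$, where $F_{ij}$ keeps the blocks $(i,j)$ and $(j,i)$ of $E$ and is zero elsewhere. We have $F_{ij}^2\preceq b^2\big((I-D_i)+(I-D_j)\big)$, and these upper bounds sum to $(n-1)b^2I$. Theorem~\ref{thm:hoeff} gives
\[
\Pr(\|E\|>\eta)\le2nd\exp\Big(-\frac{(\eta/2)^2}{8nb^2}\Big)=2(nd)^{-7}\le\delta .
\]

For~\eqref{A2} we may assume $\|M\|_\infty=1$. The symmetric matrices
\[
\begin{bmatrix}0&E_{ij}M_j\\(E_{ij}M_j)^\top&0\end{bmatrix},\qquad j\ne i,
\]
are independent and centered, and their squares are $\preceq b^2I_{2d}$. Their sum has the same norm as $\sum_{j\ne i}E_{ij}M_j$. By Theorem~\ref{thm:hoeff}, this norm exceeds $\eta$ with probability at most $4d\exp(-\eta^2/(8nb^2))=4d(nd)^{-32}\le\delta$.
\end{proof}

The proofs of Theorems~\ref{thm:od} and~\ref{thm:pm} are now complete.

\begin{remark}
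We used only that the $G_{ij}$, $i<j$, are independent orthogonal matrices with a common mean $K\succeq pI_d$. The mean of the Haar measure on a closed subgroup of $\Od$ is an orthogonal projection. Hence~\eqref{eq:pm} holds, with the same constants, when $\Pi_d$ is replaced by any closed subgroup. This includes $\Od$ itself, a case mentioned but not analyzed in~\cite{L22}.
\end{remark}

\subsection{Necessity of the logarithmic term}

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
Let $\rho=\sigma\sqrt{n^{-1}\log n}$, so that $\rho<c_0$ and $\eta\le2C_1\rho$. We work on the event of Lemma~\ref{lem:power} and write $N_i=[EZ]_i=O(\eta)$. Here $S=I_d$, so $\Lambda=I_d+O(\eta)$. Since also $T=\hG_j+O(\eta)$, the series~\eqref{eq:series} gives
\[
(\Phi_i-\Phi_j)\hG_j^\top=N_i-N_j+O(\eta^2).
\]
On the other hand, $\Phi_i=H_i\hG_i$ with a symmetric matrix $H_i=I_d+O(\eta)$, and $\hG_i\hG_j^\top-I_d=O(\eta)$. Thus
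\[
(\Phi_i-\Phi_j)\hG_j^\top=H_i\hG_i\hG_j^\top-H_j=(H_i-H_j)+(\hG_i\hG_j^\top-I_d)+O(\eta^2).
\]
For a $d\times d$ matrix $X$, let $f(X)$ be its $(1,2)$ entry minus its $(2,1)$ entry. Then $f$ vanishes on symmetric matrices and $|f(X)|\le2\|X\|$. Applying $f$ to the two displays yields
\begin{equation}\label{eq:lower}
2\|\hG_i\hG_j^\top-I_d\|\ge f(N_i)-f(N_j)-O(\rho^2).
\end{equation}

Now $f(N_i)=(\sigma/n)\sum_{k\ne i}f(W_{ik})$, where the variables $f(W_{ik})=-f(W_{ki})$, $i<k$, are independent $\mathcal N(0,2)$. The centered Gaussian vector $(f(N_i))_i$ therefore has covariance $2\sigma^2n^{-2}(nI_n-J_n)$. It has the law of $\sigma\sqrt{2/n}\,(\gamma_i-\bar\gamma)_i$, where the $\gamma_i$ are independent standard Gaussians and $\bar\gamma$ is their average. With probability tending to one, $\max_i\gamma_i\ge\sqrt{\log n}$ and $\min_i\gamma_i\le-\sqrt{\log n}$. So~\eqref{eq:lower} gives, with probability tending to one,
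\[
\max_{i,j}\|\hG_i\hG_j^\top-I_d\|\ge\sqrt2\,\rho-O(\rho^2)\ge\rho
\]
if $c_0$ is small enough.
\end{proof}

\section{Conclusion}

The block-wise guarantees for spectral synchronization follow from a bound on the norm of the noise and a bound for one block row acting on a fixed matrix. The dependence between the eigenvectors and the noise is handled entirely by the recursion in Lemma~\ref{lem:power}. We have not optimized the constants, and the argument does not locate the sharp threshold for exact recovery suggested by the experiments in~\cite{L22}. It also needs the $i$th block row to be independent of $D_iED_i$. This fails for the connection Laplacian of a random graph, and it would be interesting to find an equally short argument there.

\section*{Appendix: important technical ingredients}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{theorem}[Weyl's inequality~\cite{B97}]
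For matrices $X,Y$ of the same size, $|s_\ell(X)-s_\ell(Y)|\le\|X-Y\|$ for all $\ell$. If $X$ and $Y$ are symmetric, the same holds for their ordered eigenvalues.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.4.5 and Corollary~4.4.8]{V18}}]\label{thm:gauss}
Let $X$ be an $m\times m$ matrix with centered Gaussian entries of variance at most $2$. Assume that the entries are independent, or that $X$ is symmetric with independent entries on and above the diagonal. For every $t>0$, we have $\|X\|\lesssim\sqrt m+t$ with probability at least $1-4e^{-t^2}$.
\end{theorem}

\begin{theorem}[{Matrix Hoeffding~\cite[Theorem~1.3]{T12}}]\label{thm:hoeff}
Let $X_k$ be finitely many independent, centered, symmetric $m\times m$ matrices with $X_k^2\preceq V_k$ almost surely, where the $V_k$ are deterministic and $\|\sum_kV_k\|\le v$. For every $t>0$,
\[
\Pr\Big(\Big\|\sum_kX_k\Big\|\ge t\Big)\le2m\exp\Big(-\frac{t^2}{8v}\Big).
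\]
\end{theorem}

\end{document}
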